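\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\newcommand{\bx}{{\mathbf x}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\autu}{\operatorname{Aut}^{\rm u}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[Invariants and Taylor's formula]{Automorphisms of rings of invariants\\ and Taylor's formula}
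\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Koll\'ar's description of the automorphism groups of $k[x_1,\dots,x_n]^G$ and $k[[x_1,\dots,x_n]]^G$, for a finite linear group $G$ over any field $k$.
\end{abstract}

\maketitle

Fix a field $k$ with separable closure $k^s$, and write $\bx=(x_1,\dots,x_n)$. A finite, geometrically reduced subgroup scheme $G\subset\GL_n$ is the same as a finite, Galois-stable subgroup $G(k^s)\subset\GL_n(k^s)$. It has {\it no pseudo-reflections} if $\rank(g-1)\geq 2$ for every $1\neq g\in G(k^s)$. Our purpose is to give a simpler proof of the following theorem of Koll\'ar \cite[Thm.~1]{kol}.

\begin{thm}\label{main.thm}
Let $G\subset\GL_n$ be a finite, geometrically reduced subgroup scheme over a field $k$, with no pseudo-reflections. In each of the cases
\begin{enumerate}
\item $R=k[[\bx]]$,
\item $R=k[\bx]$, the order $|G|$ is invertible in $k$, and $G$ fixes no nonzero vector of $k^n$,
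\end{enumerate}
we have a split exact sequence
$$
1\to C\bigl(G,\autu(R)\bigr)\to\aut(R^G)\to\bigl({\bf N}(G,\GL_n)/G\bigr)(k)\to 1.
\eqno{(\ref{main.thm}.3)}
$$
\end{thm}

All automorphisms are linear over the ground field. With $m=(x_1,\dots,x_n)$, the group $\autu(R)$ consists of the automorphisms that are the identity modulo $m^2$, and $C\bigl(G,\autu(R)\bigr)$ of those among them that commute with $G$. The normalizer ${\bf N}(G,\GL_n)$ and its quotient by $G$ are formed as algebraic groups.

The proof in \cite{kol} lifts automorphisms over a separably closed field using purity of the branch locus and the Hurwitz formula. To return to $k$, it shows that the multiplicity filtration is preserved, blows up this filtration, and studies the ramification along the exceptional divisor. Local fundamental groups are used to show that the origin is fixed.

Here all of this is replaced by a direct proof of the next statement, which needs no assumption on fixed vectors.

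\begin{thm}\label{lift.thm}
Let $k$ be separably closed and $G\subset\GL_n(k)$ a finite group with no pseudo-reflections. Let $R=k[[\bx]]$, or let $R=k[\bx]$ and assume that $|G|$ is invertible in $k$. Then every automorphism of $R^G$ extends to an automorphism of $R$.
\end{thm}

The idea is to extend the automorphism to a separable closure of the fraction field. This sends $x_i$ to an algebraic function $y_i$, and we show that $y_i$ equals its Taylor series at the origin. The tools are Galois theory, Hensel's lemma and unique factorization. Theorem~\ref{lift.thm} exhibits the automorphism group over $k^s$ as a semidirect product, and Theorem~\ref{main.thm} follows by taking Galois fixed points. The whole proof is in Sections~\ref{lift.sec}--\ref{desc.sec}.

In Section~\ref{centr.sec}, which is independent of these, we also reprove \cite[Thm.~3]{kol}. See Definition~\ref{bir.defn} for the terminology.

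\begin{thm}\label{centr.thm}
If $n\geq 2$ and the geometrically reduced subgroup scheme $G\subset\GL_n$ is birationally irreducible, then $C\bigl(G,\autu(k[\bx])\bigr)=\{1\}$.
\end{thm}

This second proof is no shorter than the original, but it does not use the theorems of Matsusaka--Mumford and Zariski--Abhyankar. A birationally irreducible group fixes no nonzero vector, so we recover \cite[Cor.~4]{kol} as well.

\begin{cor}
If $G$ as in Theorem~\ref{centr.thm} is finite, has no pseudo-reflections, and $|G|$ is invertible in $k$, then $\aut\bigl(k[\bx]^G\bigr)=\bigl({\bf N}(G,\GL_n)/G\bigr)(k)$. \qed
\end{cor}

None of these statements is new. Theorem~\ref{lift.thm} follows from \cite[Sec.~2]{kol}; see also \cite{kol-notes}, and \cite{prill, lmp, az} for earlier results over $\mathbb C$. Splitting a cover by extending derivations and forming Taylor series is the classical approach to purity over a field \cite{zar, ak}. Claims~\ref{int.claim} and~\ref{sum.claim} adapt it to linear actions. Claim~\ref{deg.claim} is in the spirit of Vasconcelos's theorem on locally nilpotent derivations of integral extensions \cite{vas}. In Section~\ref{centr.sec}, the passage from two $\gm$-actions to a $\ga$-action comes from \cite[Sec.~3]{fz}, and the use of top weight parts in any characteristic from \cite{dhm}.

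\section{Examples}

The following examples, not needed later, show what each step of the proof has to accomplish.

\begin{exmp}
Assume that $\chr k\neq 2$ and let $G$ be generated by the reflection $(x_1,x_2)\mapsto(-x_1,x_2)$. The automorphism of $R^G$ that interchanges $x_1^2$ and $x_2$ leads to $y_1=\sqrt{x_2}$. The derivative $\partial y_1/\partial x_2=1/(2y_1)$ is not integral over $R$, and $y_1$ has no Taylor series at the origin. Claim~\ref{int.claim} says that this does not happen when there are no pseudo-reflections.
\end{exmp}

\begin{exmp}
This one is taken from \cite[Sec.~1]{kol}. Let $\chr k=2$ and let $\z/2$ act by $\bx\mapsto(x_1,x_2+x_1,x_3,x_4+x_3)$. If $z^2+z=x_1$, then
$$
(y_1,\dots,y_4)=(x_1,\ x_2+x_1z,\ x_3,\ x_4+x_3z)
$$
induces an automorphism of $k[\bx]^G$. The Taylor series $z=x_1+x_1^2+x_1^4+\cdots$ exists but is infinite, so we get a lift to $k[[\bx]]$ only. Claim~\ref{deg.claim} excludes this when $|G|$ is invertible.
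\end{exmp}

\begin{exmp}
Let $G=\{\pm1\}$, $n\geq 2$, $\chr k\neq 2$ and $c\in k^\times$. The lifts of $x_ix_j\mapsto cx_ix_j$ are $\bx\mapsto\pm\sqrt{c}\,\bx$. They need not be defined over $k$, but their class modulo $G$ is. This is why we divide by $G$ before taking Galois fixed points.
\end{exmp}

\section{Lifting over separably closed fields}\label{lift.sec}

In this section $k$, $G$ and $R$ are as in Theorem~\ref{lift.thm}, and $\bt=(t_1,\dots,t_n)$ are new variables.

\begin{say}[Hensel's lemma]\label{hensel.say}
We use it in the following 2 forms.
\begin{enumerate}
\item Let $B$ be a ring and $Q\in B[[\bt]][Z]$, with reduction $Q_0\in B[Z]$ modulo $(\bt)$. If $Q_0(b)=0$ and $Q_0'(b)$ is a unit of $B$, then $Q$ has exactly one root in $B[[\bt]]$ with constant term $b$.
\item Let $L/K$ be a separable algebraic extension and $\iota:L\to E$ an embedding of fields. A homomorphism $K\to E[[\bt]]$ that reduces to $\iota|_K$ has exactly one extension $L\to E[[\bt]]$ that reduces to $\iota$.
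\end{enumerate}
For (1), solve for the root degree by degree. For (2), apply (1) to the minimal polynomials of primitive elements of the finite subextensions.
\end{say}

\begin{say}[Set-up]\label{setup.say}
Set $A:=R^G$ and let $F\subset K$ be the fraction fields of $A\subset R$. Then $K/F$ is Galois with group $G$, and $R$ is the integral closure of $A$ in $K$. Since $G$ acts faithfully on linear forms, $K=F(x_1,\dots,x_n)$.

Let $\Omega$ be a separable closure of $K$, hence also of $F$. A given $\phi\in\aut(A)$ thus extends to an automorphism $\Phi$ of $\Omega$. Set
$$
y_i:=\Phi(x_i),\quad R':=\Phi(R),\quad K':=\Phi(K),\quad L:=KK'=K(y_1,\dots,y_n).
$$
As $K'/F$ is Galois of degree $|G|$, the extension $L/K$ is Galois of degree dividing $|G|$. Let $S$ be the integral closure of $A$ in $L$. It contains $R$ and $R'$, and $S\cap K=R$.

We use $\Phi$ to transport the $G$-action to $R'$. Then $(R')^G=\phi(A)=A$, and $G$ acts without pseudo-reflections on the $k$-span $V$ of $y_1,\dots,y_n$.

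The map $f(\bx)\mapsto f(\bx+\bt)$ is a homomorphism $R\to R[[\bt]]$ that reduces to the identity, so it extends to $K\to K[[\bt]]$. By (\ref{hensel.say}.2) it extends further to a homomorphism
$$
T:\Omega\to\Omega[[\bt]],\qquad T(b)=\sum_{\alpha}(D^\alpha b)\,\bt^\alpha,\qquad D^0b=b,
$$
and $T(L)\subset L[[\bt]]$. The maps $D^\alpha$ are $k$-linear. In characteristic 0 they are the operators $\partial^\alpha/\alpha!$.
\end{say}

\begin{say}[Proof of Theorem~\ref{lift.thm}]\label{lift.pf}
We show that $y_1,\dots,y_n\in R$. This gives $\Phi(K)\subset K$, hence $\Phi(R)\subset S\cap K=R$. The same applies to $\Phi^{-1}$, so $\Phi|_R$ is the required automorphism. There are 3 steps.
\end{say}

\newtheorem{claim}{Claim}[thm]

\begin{claim}\label{int.claim}
$D^\alpha\ell\in S$ for every $\ell\in V$ and every $\alpha$.
\end{claim}

Proof. Set
$$
P_\ell(Z):=\prod_{g\in G}(Z-g\ell)\in A[Z]\qtq{and}
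\delta_\ell:=P_\ell'(\ell)=\prod_{g\neq 1}(\ell-g\ell)\in R'.
$$
Applying $T$ to the coefficients of $P_\ell$ gives a polynomial over $R[[\bt]]\subset S[[\bt]]$, and $T(\ell)$ is a root with constant term $\ell$. If $\delta_\ell\neq0$, then existence in (\ref{hensel.say}.1) for $B=S[1/\delta_\ell]$ and uniqueness for $B=L$ show that
$$
D^\alpha\ell\in S[1/\delta_\ell].
$$

Now let $\pi$ be a prime element of the unique factorization domain $R'$. For $g\neq 1$, the space $(1-g)V$ contains 2 independent linear forms in the $y_i$. These are non-associate primes of $R'$, so $\pi$ does not divide both. Thus $\{\ell\in V:\pi\mid \ell-g\ell\}$ is a proper subspace of $V$. Since $k$ is infinite, $V$ has a basis that avoids these finitely many subspaces. For $\ell$ in this basis $\pi\nmid\delta_\ell$, so $D^\alpha\ell$ is integral over $R'_{(\pi)}$. By linearity, this holds for every $\ell\in V$.

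Therefore the minimal polynomial of $D^\alpha\ell$ over $K'$ has its coefficients in $\bigcap_\pi R'_{(\pi)}=R'$. \qed

\begin{claim}\label{deg.claim}
If $R=k[\bx]$, then $D^\alpha y_i=0$ for $|\alpha|\gg 1$.
\end{claim}

Proof. We expand at infinity, where differentiation lowers the order of a pole. Set $e:=|G|$ and embed $K$ into $\Omega((s^e))$ by $x_j\mapsto s^{-e}x_j$.

This embedding extends to $\iota:L\to\Omega((s))$, by the usual Newton--Puiseux argument. Indeed, let $M$ be a compositum of $L$ and $\Omega((s^e))$ over $K$. Its degree $d$ over $\Omega((s^e))$ divides $e$, so it is invertible in $k$. The residue field extension has degree dividing $d$, hence it is separable, hence trivial. Thus $s^e$ is a unit times the $d$th power of a uniformizer of $M$, and this unit is a $d$th power by Hensel's lemma. So $M$ is generated by a $d$th root of $s^e$, and it embeds into $\Omega((s))$.

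Let $D^\alpha$ act on $\Omega((s))$ through the coefficients. For every extension $\iota$ we have the chain rule
$$
\iota(D^\alpha b)=s^{e|\alpha|}D^\alpha(\iota b)\qtq{for} b\in L.
$$
To check it, multiply by $\bt^\alpha$ and sum over $\alpha$. Both sides become $k$-algebra homomorphisms $L\to\Omega((s))[[\bt]]$ that reduce to $\iota$ and send $x_j$ to $s^{-e}x_j+t_j$. They agree on $K$, hence on $L$ by (\ref{hensel.say}.2).

It follows that, for $|\alpha|\gg1$, each of the $[L:K]$ extensions $\iota$ maps $D^\alpha y_i$ into $s\Omega[[s]]$. The norm $f:=N_{L/K}(D^\alpha y_i)$ then satisfies $f(s^{-e}\bx)\in s\Omega[[s]]$. On the other hand, $f\in k[\bx]$ by Claim~\ref{int.claim}, so $f(s^{-e}\bx)$ is a polynomial in $s^{-1}$. Thus $f=0$, and so $D^\alpha y_i=0$. \qed

\begin{claim}\label{sum.claim}
$y_i\in R$ for every $i$.
\end{claim}

Proof. Since $S$ is integral over $R$, evaluation at the origin extends to a homomorphism $\epsilon:S\to\bar k$. By Claim~\ref{int.claim} we can form the Taylor series
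$$
\sigma:R[y_1,\dots,y_n]\to\bar k[[\bx]],\qquad
\sigma(b):=\sum_\alpha\epsilon(D^\alpha b)\,\bx^\alpha.
$$
This is a ring homomorphism, and it is the identity on $R$. Its source is a domain that is integral over $R$, so every nonzero ideal has nonzero intersection with $R$. Hence $\sigma$ is injective.

If $\chr k=0$, set $q=1$. Otherwise let $q\geq|G|$ be a power of $\chr k$. Every element of $S$ satisfies a monic equation of degree $\leq|G|$ over $R$, so every element of $\epsilon(S)$ has degree $\leq|G|$ over $k$. As $k$ is separably closed, its $q$th power is in $k$. Thus $r:=\sigma(y_i)^q$ lies in $k[[\bx]]$. If $R=k[\bx]$, then $r$ is a polynomial by Claim~\ref{deg.claim}. In both cases $r\in R$.

Now $\sigma(y_i^q)=r=\sigma(r)$, so $y_i^q=r$. Since $y_i$ is separable over $K$, we conclude that $y_i\in S\cap K=R$. \qed

\section{Descent to the ground field}\label{desc.sec}

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.pf}
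Let $R_s$ be $k^s[[\bx]]$ or $k^s[\bx]$, according to the case. We view $\GL_n(k^s)$ as the group of linear automorphisms of $R_s$, and set
$$
G_s:=G(k^s),\quad A_s:=R_s^{G_s},\quad
C_s:=C\bigl(G_s,\autu(R_s)\bigr),\quad N_s:=N\bigl(G_s,\GL_n(k^s)\bigr).
$$

Let $\tilde N$ be the normalizer of $G_s$ in $\aut(R_s)$. By Galois theory, $G_s$ is the group of all automorphisms of $R_s$ that are the identity on $A_s$. So $\tilde N$ is the group of those that map $A_s$ onto itself, and Theorem~\ref{lift.thm} says that
$$
\aut(A_s)=\tilde N/G_s.
$$

Every element of $\tilde N$ preserves the ideal $(x_1,\dots,x_n)$. In case (\ref{main.thm}.1) this is the only maximal ideal. In case (\ref{main.thm}.2), $\tilde N$ permutes the $G_s$-fixed points of $(k^s)^n$, and these form the space $k^s\otimes_k(k^n)^G=0$.

Taking linear parts is therefore a homomorphism $\tilde N\to N_s$, which is the identity on $N_s$. If $u$ is in its kernel and $g\in G_s$, then $ugu^{-1}$ is linear and has linear part $g$, so it equals $g$. Thus the kernel is $C_s$ and $\tilde N=C_s\rtimes N_s$. Dividing by $G_s$ gives
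$$
\aut(A_s)=C_s\rtimes(N_s/G_s).
\eqno{(\ref{main.pf}.1)}
$$

The group $\Gamma:=\gal(k^s/k)$ acts on the coefficients of $R_s$, with $R_s^\Gamma=R$ and $A_s^\Gamma=R^G$. Its action on $\aut(A_s)$ by conjugation preserves both factors of (\ref{main.pf}.1). An element is thus fixed iff both of its components are, so
$$
\aut(A_s)^\Gamma=C_s^\Gamma\rtimes(N_s/G_s)^\Gamma.
\eqno{(\ref{main.pf}.2)}
$$
This is (\ref{main.thm}.3), together with a splitting, once we identify the 3 groups.

For polynomials $A_s=k^s\otimes_kR^G$. For power series $A_s=\varprojlim k^s\otimes_k(R^G/\mathfrak n^j)$, where $\mathfrak n$ is the maximal ideal of $R^G$. (Indeed, the graded algebra $k[\bx]^G$ is finitely generated by Noether's theorem, $k[[\bx]]^G$ is its completion at the origin, and the same holds over $k^s$.) In both cases an automorphism of $R^G$ has a unique extension to $A_s$, and by uniqueness it commutes with $\Gamma$. Conversely, an automorphism of $A_s$ that commutes with $\Gamma$ restricts to $R^G$. Hence $\aut(A_s)^\Gamma=\aut(R^G)$.

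The same argument for the trivial group gives $\aut(R_s)^\Gamma=\aut(R)$, so $C_s^\Gamma=C\bigl(G,\autu(R)\bigr)$.

Finally, ${\bf N}(G,\GL_n)\to{\bf N}(G,\GL_n)/G$ is a torsor under the finite \'etale group $G$, hence surjective on $k^s$-points. So $N_s/G_s$ is the group of $k^s$-points of the quotient, and $(N_s/G_s)^\Gamma$ is the group of its $k$-points. \qed
\end{say}

\section{Centralizers and additive group actions}\label{centr.sec}

Here $k$ is any field, $n\geq2$, and $G\subset\GL_n$ is a geometrically reduced subgroup scheme, not necessarily finite. We recall the definition from \cite[Sec.~4]{kol}.

\begin{defn}\label{bir.defn}
For $n\geq3$, the group $G$ is {\it birationally reducible} if there is a $G$-equivariant rational map $\p^{n-1}_k\dashrightarrow Z$ that is birational, over $Z$, to the projection $\p^r_k\times Z\to Z$ for some $0<r<n-1$. For $n=2$ the condition is that $G$ fixes a $k$-point of $\p^1_k$. Otherwise $G$ is {\it birationally irreducible.}

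A fixed $k$-point of $\p^{n-1}_k$ makes $G$ birationally reducible also for $n\geq3$, as we see by projecting from it.
\end{defn}

\begin{prop}\label{ga.prop}
Let $f=\bx+f_2+\cdots+f_d$ be an automorphism of $\A^n_k$ that commutes with $G$, where $f_i$ is homogeneous of degree $i$, $d\geq2$ and $f_d\neq0$. Then there are a nontrivial $\ga$-action $\beta_t$ on $\A^n_k$ and a rational number $w>0$ such that
\begin{enumerate}
\item $\beta_t$ commutes with $G$ and $f_d\circ\beta_t=f_d$,
\item $\beta_t(\bx)$ is homogeneous of weight $1$, if the $x_i$ have weight $1$ and $t$ has weight $-w$.
\end{enumerate}
\end{prop}

Proof. Consider the polynomial map
$$
\gamma_t(\bx):=f^{-1}\bigl((1+t)f(\bx)\bigr)=\bx+\sum_{j\geq1}a_j(\bx)t^j.
$$
It commutes with $G$, and
$$
\gamma_t\circ\gamma_u=\gamma_{t+u+tu},\qquad f\circ\gamma_t=(1+t)f.
\eqno{(\ref{ga.prop}.3)}
$$
Its terms of degree $\leq1$ in $\bx$ are $(1+t)\bx$. There must be other terms, since otherwise (\ref{ga.prop}.3) would give $(1+t)^df_d=(1+t)f_d$. Therefore
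$$
w:=\max_{a_j\neq0}\ (\deg a_j-1)/j>0.
$$
Give $t$ and $u$ weight $-w$. All terms of $\gamma_t$ have weight $\leq1$; let $\beta_t$ be the sum of those of weight 1. Then $\beta_t$ commutes with $G$, $\beta_0(\bx)=\bx$, and $\beta_t(\bx)\neq\bx$ by the choice of $w$. Note that $tu$ has smaller weight than $t+u$, and $t$ has smaller weight than a constant. So the terms of weight 1, respectively $d$, in the 2 equations (\ref{ga.prop}.3) give $\beta_t\circ\beta_u=\beta_{t+u}$ and $f_d\circ\beta_t=f_d$. \qed

\medskip

For $b\in k[\bx]$ write $b_t:=b\circ\beta_t$ and $\nu(b):=\deg_tb_t$. Let $B\subset k[\bx]$ be the ring of $\beta$-invariants. The next lemma is standard; the proof is the one in \cite[Sec.~1]{kem}.

\begin{lem}\label{slice.lem}
Choose $s\in k[\bx]$ with $\nu(s)$ positive and minimal, and let $c$ be the leading coefficient of $s_t$ in $t$. Then $c\in B$, $s$ is transcendental over $B$, and $k[\bx][1/c]=B[1/c][s]$.
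\end{lem}

Proof. The identity $s_t\circ\beta_u=s_{t+u}$ shows that $c\in B$, and transcendence follows from $\nu(bs^j)=j\nu(s)$ for $0\neq b\in B$.

For $b\in k[\bx][1/c]$, divide with remainder in $t$ to get $b_t=Q(\bx,t)s_t+\rho(\bx,t)$. The substitutions $\bx\mapsto\beta_u(\bx)$ and $t\mapsto t+u$ both turn this into the division of $b_{t+u}$ by $s_{t+u}$, so $\rho(\beta_u(\bx),t)=\rho(\bx,t+u)$. Setting $t=0$, we see that $\rho_0:=\rho(\bx,0)$ satisfies $\nu(\rho_0)<\nu(s)$. Hence $\rho_0\in B[1/c]$ by minimality. Now $b=Q(\bx,0)s+\rho_0$, and we conclude by induction on $\nu(b)$. \qed

\begin{say}[Proof of Theorem~\ref{centr.thm}]
A nontrivial element of $C\bigl(G,\autu(k[\bx])\bigr)$ is an $f$ as in Proposition~\ref{ga.prop}. We show that $G$ is then birationally reducible.

By (\ref{ga.prop}.2), $\nu(b)$ is the maximum of $\nu$ on the homogeneous components of $b$. So $B$ is graded, and we may take $s$ and $c$ homogeneous in Lemma~\ref{slice.lem}. Let $E\subset k(\p^{n-1})$ be the field of quotients of homogeneous elements of $B$ of equal degree.

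By Lemma~\ref{slice.lem}, $k(\p^{n-1})$ is generated over $E$ by the degree 0 elements of the form $s^jb/b'$, where $j\in\z$ and $b,b'\in B$ are nonzero and homogeneous. The exponents $j$ that occur form a subgroup of $\z$. It is nonzero, since $B$ contains the coordinates of $f_d$. If $z$ is one of these elements whose exponent is a generator, then all the others are in $E^\times z^{\z}$. Thus
$$
k(\p^{n-1})=E(z),\qtq{with $z$ transcendental over $E$.}
$$

Being a subfield of $k(\p^{n-1})$, the field $E$ is finitely generated. So it is generated by ratios of elements of one graded piece $B_N$, and this is a $G$-module by (\ref{ga.prop}.1). The linear system $B_N$ gives a $G$-equivariant rational map $\p^{n-1}_k\dashrightarrow Z$ with $k(Z)=E$, which is birational to $\p^1_k\times Z\to Z$. This settles the case $n\geq3$, with $r=1$.

If $n=2$, then $E$ is algebraic over $k$, so $E=k$. The 2 coordinates of $f_d$ are therefore proportional, that is, $f_d=h\cdot v$ for a polynomial $h$ and a nonzero $v\in k^2$. Since $f_d$ commutes with $G$, the point $[v]\in\p^1(k)$ is fixed. \qed
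\end{say}

\begin{thebibliography}{DHM01}

\bibitem[AK71]{ak}
A.~Altman and S.~L. Kleiman, \emph{On the purity of the branch locus}, Compositio Math. \textbf{23} (1971), 461--465.

\bibitem[AZ11]{az}
I.~Arzhantsev and M.~Zaidenberg, \emph{Acyclic curves and group actions on affine toric surfaces}, arXiv:1110.3028.

\bibitem[DHM01]{dhm}
H.~Derksen, O.~Hadas and L.~Makar-Limanov, \emph{Newton polytopes of invariants of additive group actions}, J. Pure Appl. Algebra \textbf{156} (2001), 187--197.

\bibitem[FZ04]{fz}
H.~Flenner and M.~Zaidenberg, \emph{On the uniqueness of $\mathbb C^*$-actions on affine surfaces}, arXiv:math/0406239.

\bibitem[Kem17]{kem}
G.~Kemper, \emph{Quotients by connected solvable groups}, arXiv:1712.03838.

\bibitem[Kol22a]{kol-notes}
J.~Koll\'ar, \emph{Automorphisms and twisted forms of quotient singularities; notes on a paper of Bresciani--Vistoli}, arXiv:2210.16265.

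\bibitem[Kol22b]{kol}
J.~Koll\'ar, \emph{Automorphisms and twisted forms of rings of invariants}, arXiv:2212.03772.

\bibitem[LMP02]{lmp}
M.~Losik, P.~W. Michor and V.~L. Popov, \emph{Invariant tensor fields and orbit varieties for finite algebraic transformation groups}, arXiv:math/0206008.

\bibitem[Pri67]{prill}
D.~Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. \textbf{34} (1967), 375--386.

\bibitem[Vas69]{vas}
W.~V. Vasconcelos, \emph{Derivations of commutative noetherian rings}, Math. Z. \textbf{112} (1969), 229--233.

\bibitem[Zar58]{zar}
O.~Zariski, \emph{On the purity of the branch locus of algebraic functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 791--796.

\end{thebibliography}

\end{document}
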